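\documentclass[10pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exem}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GD}{GD}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
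\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Squares of Debarre--Voisin fourfolds]{Squares of Debarre--Voisin fourfolds and the Franchetta property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alternating $3$-forms in ten variables define a locally complete family of hyper-K\"ahler fourfolds $X_\sigma$, due to Debarre and Voisin. We prove that the relative square of this family has the Franchetta property: with rational coefficients, a generically defined cycle on $X_\sigma\times X_\sigma$ is rationally trivial as soon as it is homologically trivial.

It follows that these cycles form an algebra of dimension $46$ with five generators, that the quadratic equation of Shen and Vial holds in it, and that generically defined correspondences act on zero-cycles as Bloch's conjecture predicts. The proof combines the classification of triples of subspaces with the theory of special cycles on orthogonal Shimura varieties.
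\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space of dimension $10$, and let $\GG:=\Gr(6,V)$. A $3$-form $\sigma\in\bw^3V^*$ defines the subscheme
\[
X_\sigma:=\{[U]\in\GG\mid \sigma|_U=0\}.
\]
Debarre and Voisin \cite{DV} showed that for general $\sigma$ this is a hyper-K\"ahler fourfold of $K3^{[2]}$-type, and that one obtains in this way a locally complete family of polarised fourfolds. Let $B\subset\bw^3V^*$ be the complement of the discriminant (Definition \ref{def:disc}), let $\XX\to B$ be the family of the $X_\sigma$, and let $\XX^m$ be its $m$-th fibre power over $B$.

A class in the rational Chow ring $\CH^*(X_\sigma^m)$ is \emph{generically defined} if it is the restriction of a class on $\XX^m$. Such classes form a subalgebra $\GD^*(X_\sigma^m)$. The family $\XX^m\to B$ has the \emph{Franchetta property} if $\GD^*(X_\sigma^m)$ injects into cohomology for every $\sigma\in B$.

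O'Grady \cite{OG1} conjectured this property for universal polarised K3 surfaces; for known cases see \cite{PSY,Lu}. The conjecture was extended to locally complete families of hyper-K\"ahler varieties in \cite{BL,FLV1}. Fu, Laterveer and Vial asked moreover, for a given such family, which of its fibre powers have the Franchetta property \cite[\S 1]{FLV1}. The square is of special interest, because cycles on it are correspondences, and relations between them constrain the whole Chow ring of every fibre. They proved the property for the squares of K3 surfaces of genus at most $12$, different from $11$, and of the varieties of lines on cubic fourfolds \cite{FLV1}; see also \cite{FLV2}.

For Debarre--Voisin fourfolds, the case $m=1$ concerns only the classes restricted from $\GG$. These are the subject of a recent paper of Akazawa \cite{Ak}. That case is recovered below, but we claim no novelty for it.

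In this paper we settle the case $m=2$: the family $\XX^2\to B$ has the Franchetta property in every codimension (Theorem \ref{main}). We then determine the algebra $\GD^*(X_\sigma^2)$ (Corollary \ref{ring}), verify the relations of Shen and Vial (Corollary \ref{SVrel}), and compute the action on zero-cycles of all generically defined self-correspondences (Corollary \ref{bloch}). We do not treat higher powers.

The proof in \cite{FLV1} for varieties of lines produces generators by a stratification, and then finds enough geometric relations between them. In our case the number of conditions that two subspaces $U_1,U_2$ impose on $\sigma$ drops along three strata besides the diagonal, and each stratum carries its own tautological bundles. We avoid looking for relations between the resulting classes.

Instead we prove that rational and homological equivalence agree on the open variety $\XX^2$ (Theorem \ref{inj}). The strategy of working on the total space is due to Voisin \cite{Vo}. Its usual difficulty is to show that homology classes supported over the discriminant are algebraic there. For trivectors this can be done: a singular trivector is singular along a subspace $W$, so the part over the discriminant is governed by the triples $(W,U_1,U_2)$, which have no moduli.

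It then remains to change a cycle, without changing its generic fibre, until its class on the total space vanishes. For this we use the special cycles and the Leray argument of Bergeron and Li \cite{BL}. Lu \cite{Lu} has already combined their work with an injectivity statement on the total space, for cycles of codimension two on rationally connected universal K3 surfaces. The special cycles reach only Leray degree $8$, whereas degrees up to $16$ occur on $\XX^2$. We remove the remaining degrees with projectors, which we obtain by treating codimension $4$ first.

Section \ref{sect:periods} collects what we need on the discriminant and the period map. The total space is studied in Section \ref{sect:total} and the special cycles in Section \ref{sect:special}. The main theorem is proved in Section \ref{sect:main}, and Section \ref{sect:cons} contains its consequences.

\subsection{Notation}
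We work over $\C$. Chow groups, homology and cohomology have rational coefficients, and $[z]$ is the class of a cycle $z$. Varieties may be reducible. We put $A:=\bw^3V^*$ and $G:=\GL(V)$, and $\UU$ is the universal subbundle on $\GG$.

If $x$ is a class on a variety $X$, then $x_1$ and $x_2$ are its pull-backs to $X\times X$. A correspondence $Z$ acts by $Z_*x=p_{2*}(Z\cdot x_1)$.

We write $K:=\C(B)$, and $X_K$ for the generic fibre of $\XX\to B$. The \emph{class} of a cycle on $X_K^m$ is the fibrewise cohomology class of any extension of it to $\XX^m$.

\section{Trivectors, their discriminant and their periods}\label{sect:periods}

In this section we describe the base $B$ and compare it with an open subset of a Shimura variety.

\subsection{The discriminant}

\begin{defi}\label{def:disc}
The \emph{discriminant} is the set
\[
\DD:=\{\sigma\in A\mid \sigma(W,W,V)=0\text{ for some }[W]\in\Gr(3,V)\},
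\]
and $B:=A\setminus\DD$.
\end{defi}

Each $W$ imposes $22$ linear conditions on $\sigma$, and $\Gr(3,V)$ is projective of dimension $21$. Hence $\DD$ is a proper closed subset of $A$. It is essential for us that nothing else has to be removed from $A$. This is known (see \cite{BS}), and we recall the argument.

\begin{lemma}
The morphism $\XX\to B$ is smooth of relative dimension $4$.
\end{lemma}

\begin{proof}
The scheme $X_\sigma$ is the zero locus of a section of $\bw^3\UU^*$. Suppose that this section is not transverse at $[U]$. Then there is a nonzero $\xi\in\bw^3U$ such that $\sigma(\beta\wedge v)=0$ for every $v\in V$ and every contraction $\beta\in\bw^2U$ of $\xi$. In a suitable basis of $U$, with $e_{ijk}=e_i\wedge e_j\wedge e_k$, the element $\xi$ is one of
\[
e_{123},\qquad e_{123}+e_{456},\qquad e_{126}+e_{135}+e_{234},\qquad e_{123}+e_{145}.
\]
In the first three cases the contractions of $\xi$ include $\bw^2W$, where $W=\gen{e_1,e_2,e_3}$, so $\sigma\in\DD$.

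In the last case $\sigma(e_1,e_i,V)=0$ for $i\le 5$. The four-dimensional quadric $\Gr(2,\gen{e_2,\dots,e_5})$ contains a point $a\wedge b$ on which the four-dimensional space of linear forms $\sigma(-,-,v)$, $v\in V/U$, vanishes. Taking $W=\gen{e_1,a,b}$, we again get $\sigma\in\DD$.
\end{proof}

\subsection{The period map}
By \cite{DV}, the fibres of $\XX\to B$ are hyper-K\"ahler fourfolds of $K3^{[2]}$-type. The Pl\"ucker class $h$ has square $22$ and divisibility $2$ for the Beauville--Bogomolov form $q$. Let
\[
T:=h^\perp\subset H^2(X_\sigma,\Q),
\]
a quadratic space of signature $(2,20)$, and let $\Omega$ be a connected component of its period domain. Let $\Gamma_0$ be the group of isometries of the integral lattice $H^2(X_\sigma,\mathbb Z)$ that fix $h$ and preserve $\Omega$. We shall use the following known results.

\begin{theorem}\label{known}
Let $\sigma\in B$.
\begin{enumerate}
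\item\label{k1} \textup{\cite[\S 4]{DV}} The Kodaira--Spencer map identifies $A/\mathfrak{gl}(V)\sigma$ with the space of first order deformations of $(X_\sigma,h)$.
\item\label{k2} \textup{\cite{So}} The trivector $\sigma$ is stable for $\SL(V)$. An element of $G$ that fixes $\sigma$ and acts trivially on $X_\sigma$ is a scalar.
\item\label{k3} \textup{\cite{OG2}}, with the Torelli theorem \textup{\cite{Ve,Ma}}. The period map $B/G\to\Gamma_0\backslash\Omega$ is birational.
\end{enumerate}
\end{theorem}

We fix a neat normal congruence subgroup $\Gamma\subset\Gamma_0$. It lies in $\SO(T)$, and $Y:=\Gamma\backslash\Omega$ is a smooth quasi-projective variety.

\begin{prop}\label{level}
There exist a dense Zariski open subset $S\subset Y$, a smooth projective family $\YY\to S$ whose period map is the inclusion, and an irreducible variety $\widetilde B$ with morphisms
\[
B\longleftarrow\widetilde B\longrightarrow S,
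\]
with the following properties. The first morphism is finite \'etale and the second is smooth. The pull-backs of $\XX$ and $\YY$ to $\widetilde B$ are isomorphic. The field $\C(\widetilde B)$ is purely transcendental over $\C(S)$.
\end{prop}

\begin{proof}
Let $\widetilde B\to B$ be the $\Gamma_0/\Gamma$-torsor of markings of the fibres modulo $\Gamma$. The action of $G$ lifts to $\widetilde B$. By Theorem \ref{known}\eqref{k2} it is proper and has a geometric quotient. The period map $\widetilde B/G\to Y$ is quasi-finite by Theorem \ref{known}\eqref{k1}, so it is dominant on every component.

The isometry that fixes $h$ and is $-1$ on $T$ is $x\mapsto -x+\frac1{11}q(x,h)h$. It is not integral, since $h$ has divisibility $2$. Therefore $Y\to\Gamma_0\backslash\Omega$ has degree $|\Gamma_0/\Gamma|$. The degree of $\widetilde B/G\to B/G$ is at most this number. By Theorem \ref{known}\eqref{k3}, it follows that $\widetilde B$ is irreducible and that $\widetilde B/G\to Y$ is birational. By Zariski's main theorem this map is an open immersion, and we call $S$ its image.

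The stabiliser of a point of $\widetilde B$ is finite, and it acts on $H^2(X_\sigma)$ through the torsion-free group $\Gamma$. So it acts trivially on $H^2(X_\sigma)$, and hence on $X_\sigma$ (see \cite{Be,HT}). By Theorem \ref{known}\eqref{k2} it is the group $\mu_3$ of scalars. Thus $\widetilde B\to S$ is a principal $G/\mu_3$-bundle. Since $\mu_3$ acts trivially on $\GG$ and on $\det\UU$, the polarised family descends to $S$.

Finally, $G/\mu_3$ is an extension of $\C^*$ by $\SL(V)$. It is therefore a rational variety, and its torsors over fields are trivial. This proves the last assertion.
\end{proof}

\section{Cycles on the relative square}\label{sect:total}

The goal of this section is the following result, in which the cohomology is that of the total space.

\begin{theorem}\label{inj}
The cycle class map $\CH^k(\XX^2)\to H^{2k}(\XX^2)$ is injective for all $k$.
\end{theorem}

\subsection{Homology of lowest weight}
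The Borel--Moore homology $H_i^{BM}(Z)$ of a variety $Z$ has weights at least $-i$. We put
\[
P_k(Z):=W_{-2k}H^{BM}_{2k}(Z).
\]
The class of a $k$-dimensional cycle lies in $P_k(Z)$; compare \cite{To}. If $Z'\subset Z$ is closed, the long exact sequence of homology gives an exact sequence
\begin{equation}\label{loc}
P_k(Z')\to P_k(Z)\to P_k(Z\setminus Z')\to0,
\end{equation}
compatible with the localisation sequence of Chow groups.

\begin{defi}
A variety $Z$ has \emph{algebraic pure homology} if $\CH_k(Z)\to P_k(Z)$ is surjective for all $k$.
\end{defi}

\begin{lemma}\label{pure}
A variety $Z$ has algebraic pure homology in each of the following cases:
\begin{enumerate}
\item\label{p1} $Z$ is a vector bundle over $\C^a\times(\C^*)^b$;
\item\label{p2} there is a closed subset $Z'\subset Z$ such that $Z'$ and $Z\setminus Z'$ have algebraic pure homology;
\item\label{p3} there is a proper surjective morphism $f\colon Z''\to Z$ such that $Z''$ has algebraic pure homology.
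\end{enumerate}
\end{lemma}

\begin{proof}
In case \eqref{p1}, $Z$ is smooth and $H^i(Z)$ has weight $2i$. So the groups $P_k(Z)$ are spanned by the fundamental class. Case \eqref{p2} follows from \eqref{loc} by taking closures of cycles.

For \eqref{p3} it is enough to see that $f_*$ is surjective on $P_k$. Choose a nonempty open set $Z_0\subset Z$ and a closed subvariety of $f^{-1}(Z_0)$ that is finite, \'etale and surjective over $Z_0$. The transfer shows that $f_*$ is surjective over $Z_0$. It is surjective over $Z\setminus Z_0$ by Noetherian induction, and we conclude by \eqref{loc}.
\end{proof}

\subsection{Two incidence varieties}
We consider
\begin{align*}
I&:=\{(\sigma,U_1,U_2)\in A\times\GG^2\mid \sigma|_{U_1}=\sigma|_{U_2}=0\},\\
J&:=\{(\sigma,U_1,U_2,W)\in I\times\Gr(3,V)\mid \sigma(W,W,V)=0\}.
\end{align*}
The projection $J\to I$ is proper. Its image is the part $I_\DD$ of $I$ that lies over $\DD$, and $\XX^2=I\setminus I_\DD$.

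\begin{lemma}\label{I}
The cycle class map $\CH_k(I)\to H_{2k}^{BM}(I)$ is an isomorphism.
\end{lemma}

\begin{proof}
By \cite[Example 19.1.11]{Fu} it suffices to give a cellular decomposition of $I$. Let $C\subset\GG$ be a Schubert cell and fix $[U_1]\in C$. A unipotent subgroup of $G$ acts simply transitively on $C$. So the part of $I$ over $C\times\GG$ is the product of $C$ with the part over $\{U_1\}\times\GG$.

Decompose the second factor into the Schubert cells of a complete flag containing $U_1$. On each of these cells the integer $i=\dim(U_1\cap U_2)$ is constant. Since $\bw^3U_1\cap\bw^3U_2=\bw^3(U_1\cap U_2)$, the variety $I$ is a vector bundle of rank $80+\binom i3$ over the cell. This vector bundle is an affine space.
\end{proof}

\begin{lemma}\label{J}
The variety $I_\DD$ has algebraic pure homology.
\end{lemma}

\begin{proof}
By Lemma \ref{pure}\eqref{p3} it is enough to treat $J$. The group $G$ has finitely many orbits on $\GG^2\times\Gr(3,V)$, because triples of subspaces are representations of a quiver of type $D_4$. By Lemma \ref{pure}\eqref{p2} we may restrict $J$ to one orbit $G/G_c$, where $c=(U_1,U_2,W)$. The conditions on $\sigma$ are linear, so this restriction is a homogeneous vector bundle.

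The stabiliser $G_c$ is the group of units of the algebra of endomorphisms of $V$ that preserve the three subspaces. In particular it is connected. Choose Borel subgroups $Q_c\subset G_c$ and $Q\subset G$ with $Q_c\subset Q$. The morphism $G/Q_c\to G/G_c$ is proper and surjective, so by Lemma \ref{pure}\eqref{p3} we may pull the vector bundle back to $G/Q_c$.

The Bruhat decomposition of $G$ stratifies $G/Q_c$ by products of an affine space with $Q/Q_c$. The latter is a homogeneous space under a connected solvable group, so it is isomorphic to some $\C^a\times(\C^*)^b$ by \cite{Ro}. Parts \eqref{p1} and \eqref{p2} of Lemma \ref{pure} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
Since $\XX^2$ is smooth, we may use Borel--Moore homology in place of cohomology. Let $z$ be a $d$-dimensional cycle on $\XX^2$ with $[z]=0$, and let $\bar z$ be its closure in $I$. By \eqref{loc}, the class $[\bar z]$ comes from $P_d(I_\DD)$. By Lemma \ref{J} it is the class of a cycle $z'$ supported on $I_\DD$. Lemma \ref{I} gives $\bar z=z'$ in $\CH_d(I)$, and restricting to $\XX^2$ we obtain $z=0$.
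\end{proof}

\section{Special cycles and the Leray filtration}\label{sect:special}

We now work with the square $\rho\colon\YY^2=\YY\times_S\YY\to S$ of the family of Proposition \ref{level}. We show that the first steps of the Leray filtration are accounted for by cycles that vanish on the generic fibre.

\subsection{The Beauville--Bogomolov class}
Let $X$ be a projective fourfold of $K3^{[2]}$-type. Its cohomology algebra is generated by $H^2(X)$, which has dimension $23$. By Poincar\'e duality the algebra is determined by the Fujiki relation
\begin{equation}\label{fujiki}
\int_X xyzw=q(x,y)q(z,w)+q(x,z)q(y,w)+q(x,w)q(y,z).
\end{equation}
In particular, the orthogonal group of $H^2(X)$ acts on $H^*(X)$ by algebra automorphisms.

Let $\BB\in H^2(X)\otimes H^2(X)\subset H^4(X\times X)$ be the inverse of $q$, and let $\bb\in H^4(X)$ be its restriction to the diagonal. The class $\BB$ is algebraic. Indeed, the standard conjectures hold for $X$ by \cite{CM}, so for an ample class $h$ the inverse of $h^2\colon H^2(X)\to H^6(X)$ is an algebraic class in $H^2(X)\otimes H^2(X)$. By \eqref{fujiki} this class is $q(h,h)^{-1}\BB$ plus a multiple of $h_1h_2$.

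For the fibres of our families, $\SO(T)$ thus acts on $H^j(X\times X)$, fixing $h$. The associated variation of Hodge structure $\mathbf R^j$ on $Y$ restricts to $R^j\rho_*\Q$ on $S$. It is zero for odd $j$.

\begin{lemma}\label{invariants}
Let $N\subset T$ be a nondegenerate subspace of dimension at most $4$, and let $N^\perp$ be its orthogonal in $T$. The algebra of $\SO(N^\perp)$-invariants in $H^*(X\times X)$ is generated by $\BB$, $\bb_1$, $\bb_2$ and the classes $x_1,x_2$ with $x\in\Q h\oplus N$.
\end{lemma}

\begin{proof}
The algebra $H^*(X\times X)$ is an equivariant quotient of $\Sym(H^2(X)^{\oplus2})$, and invariants lift since the group is reductive. As $\dim N^\perp>2$, the first fundamental theorem of invariant theory says that the invariants of $\Sym((N^\perp)^{\oplus 2})$ are generated by the three tensors given by the inverse of $q|_{N^\perp}$. These differ from $\BB$, $\bb_1$, $\bb_2$ by sums of products of classes from $\Q h\oplus N$.
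\end{proof}

\begin{lemma}\label{spread}
Let $\mathcal Z\to M$ be a smooth projective family over a smooth irreducible variety, and let $\tau$ be a flat section of its cohomology that is algebraic on every fibre. Then $\tau$ is the fibrewise class of a cycle on $\mathcal Z$.
\end{lemma}

\begin{proof}
The relative Hilbert scheme has countably many components. So there is such a cycle after a base change $M'\to M$ that is finite \'etale over a dense open subset. Push it forward over this subset, divide by the degree, and take the closure.
\end{proof}

\subsection{Special cycles with coefficients}
Let $N\subset T$ be a negative definite rational subspace of dimension $s$. The periods orthogonal to $N$ form a subdomain $\Omega_N\subset\Omega$ of codimension $s$. Let $Y_N$ be its quotient by the subgroup of $\Gamma$ that fixes $N$ pointwise. This is a smooth variety with a finite morphism $\iota_N\colon Y_N\to Y$.

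Let $E$ be a finite-dimensional rational representation of $\SO(T)$, and $\mathbf E$ the associated local system on $Y$. A vector $\tau\in E$ fixed by $\SO(N^\perp)$ is a flat section of $\iota_N^*\mathbf E$, so it has a Gysin image $\iota_{N*}\tau\in H^{2s}(Y,\mathbf E)$. We denote by $\lambda\in\CH^1(Y)$ the first Chern class of the Hodge line bundle.

The next theorem is the automorphic input of \cite{BL}. There it is proved in signature $(2,b)$ and in degrees $2r<b/2$, building on \cite{BMM,BLMM} and on the special cycles with coefficients of \cite{FM}. We state it for $b=20$.

\begin{theorem}[{\cite[\S\S 5--7]{BL}}]\label{BL}
For $r\le4$, the group $H^{2r}(Y,\mathbf E)$ is spanned by the classes
\begin{equation}\label{special}
\lambda^{r-s}\cup\iota_{N*}\tau,
\end{equation}
where $N\subset T$ is a negative definite rational subspace of dimension $s$, with $0\le s\le r$, and $\tau\in E$ is fixed by $\SO(N^\perp)$.
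\end{theorem}

\begin{rema}
Theorem \ref{BL} rests on Arthur's endoscopic classification for orthogonal groups. Automorphic forms enter our proof only through it.
\end{rema}

\subsection{Moving a cycle down the Leray filtration}
Let $F^\bullet$ be the Leray filtration of $H^{2k}(\YY^2)$. The spectral sequence degenerates \cite{De}, so
\begin{equation}\label{leray}
F^p/F^{p+1}=H^p(S,\mathbf R^{2k-p}).
\end{equation}
This is an isomorphism of mixed Hodge structures \cite{Sa}. Both sides vanish when $p$ is odd.

\begin{prop}\label{move}
Let $y\in\CH^k(\YY^2)$ be homologically trivial on the fibres of $\rho$. Then there is $y'\in\CH^k(\YY^2)$, with the same restriction to the generic fibre as $y$, such that $[y']\in F^9$.
\end{prop}

\begin{proof}
By assumption $[y]\in F^1=F^2$. It is therefore enough to show the following: if $[y]\in F^{2r}$ with $1\le r\le4$, then we can subtract from $y$ a cycle vanishing on the generic fibre and obtain a class in $F^{2r+1}$. Put $j=2k-2r$, and let $\gamma\in H^{2r}(S,\mathbf R^j)$ be the image of $[y]$.

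The class $\gamma$ lies in $W_{2k}$, because $[y]$ does. Since $Y$ is smooth and $\mathbf R^j$ is a polarisable variation of weight $j$ on all of $Y$, the group $H^{2r+1}_{Y\setminus S}(Y,\mathbf R^j)$ has weights at least $2k+1$ \cite{Sa}. So $\gamma$ extends to $Y$. By Theorem \ref{BL} it is a linear combination of restrictions of classes \eqref{special}. We shall realise each of these restrictions by a cycle.

Let $S_N:=\iota_N^{-1}(S)$. We may assume that it is not empty, since otherwise the restriction is zero. On the fibres of $\YY$ over $S_N$, the elements of $\Q h\oplus N$ are rational classes of type $(1,1)$, hence divisor classes. By Lemma \ref{invariants}, the section $\tau$ is algebraic on every fibre of $\YY^2\times_SS_N\to S_N$. By Lemma \ref{spread} it is the fibrewise class of a cycle $t$ on $\YY^2\times_SS_N$. Writing again $\iota_N$ for the map to $\YY^2$, consider
\[
t':=\rho^*\lambda^{r-s}\cdot\iota_{N*}t\in\CH^k(\YY^2).
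\]

The Gysin map of the total spaces is obtained from the Gysin morphism of $S_N\to S$ by tensoring with $R\rho_*\Q$. So it raises the Leray filtration by $2s$, and it induces $\iota_{N*}$ on the graded pieces. Each factor $\rho^*\lambda$ raises the filtration by $2$. Hence $[t']\in F^{2r}$, and its image in \eqref{leray} is the restriction of \eqref{special}. Finally, $t'$ vanishes on the generic fibre, because at least one of $s$ and $r-s$ is positive.
\end{proof}

\section{The Franchetta property}\label{sect:main}

We can now prove our main result.

\begin{theorem}\label{main}
For every $\sigma\in B$, the cycle class map
\[
\GD^*(X_\sigma\times X_\sigma)\to H^*(X_\sigma\times X_\sigma)
\]
is injective.
\end{theorem}

The two preceding sections combine into the following vanishing criterion.

\begin{lemma}\label{key}
Let $z\in\CH^k(X_K^2)$ have class zero. Suppose that there is a correspondence $\Pi\in\CH^8(X_K^2\times X_K^2)$ such that $\Pi_*z=z$, and such that the class of $\Pi$ acts as zero on $H^j(X_\sigma^2)$ for all $j<2k-8$. Then $z=0$.
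\end{lemma}

\begin{proof}
We use Proposition \ref{level}. Extend scalars from $K$ to $\C(\widetilde B)$. Chow groups are unchanged by purely transcendental extensions, so $z$, $\Pi$ and the relation $\Pi_*z=z$ descend from $\C(\widetilde B)$ to $\C(S)$. Extend $z$ to a cycle $y$ on $\YY^2$, and $\Pi$ to a cycle $\Psi$ on $\YY^2\times_S\YY^2$. By Proposition \ref{move} we may assume that $[y]\in F^9$.

The relative correspondence $\Psi$ acts compatibly on $\CH^k(\YY^2)$ and on $H^{2k}(\YY^2)$. It preserves the Leray filtration, and it acts on the graded piece \eqref{leray} through its action on $\mathbf R^{2k-p}$. This action is zero for $p\ge9$. Since $F^{2k+1}=0$, the cycle $w:=(\Psi_*)^{2k}y$ satisfies $[w]=0$. Its generic fibre is still $z$.

Pull $w$ back to the family over $\widetilde B$, and push it forward to $\XX^2$. The resulting cycle has class zero in $H^{2k}(\XX^2)$, so it vanishes by Theorem \ref{inj}. Its generic fibre is $\deg(\widetilde B/B)\,z$.
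\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By specialisation, a cycle on $\XX^2$ that vanishes on the generic fibre vanishes on every fibre. So we have to show that every $z\in\CH^k(X_K^2)$ of class zero vanishes.

\emph{The case $k\le4$.} We apply Lemma \ref{key} with $\Pi$ the identity, the condition on $H^j$ being empty.

\emph{The projectors.} By Lemma \ref{spread} there is a cycle $L\in\CH^2(X_K^2)$ of class $\BB$. Let $l\in\CH^2(X_K)$ be its restriction to the diagonal $\Delta$. Following \cite{SV}, we put
\begin{equation}\label{proj}
\pi_0=\frac{l_1^2}{575},\quad
\pi_2=\frac{l_1L}{25},\quad
\pi_4=\frac{L^2}{2}-\frac{l_1l_2}{50},\quad
\pi_6=\frac{l_2L}{25},\quad
\pi_8=\frac{l_2^2}{575}.
\end{equation}
For $x,y\in H^2(X_\sigma)$, relation \eqref{fujiki} gives
\begin{equation}\label{numbers}
\int\bb xy=25\,q(x,y),\qquad \int\bb^2=575,\qquad (\BB^2)_*(xy)=2xy+q(x,y)\bb.
\end{equation}
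Hence the class of $\pi_a$ is the K\"unneth projector onto $H^a$. The cycles $\Delta$, $\pi_a$ and $\pi_a\circ\pi_b$ all have codimension $4$. By the first case, the $\pi_a$ are therefore orthogonal idempotents in $\CH^4(X_K^2)$, and
\begin{equation}\label{diag}
\Delta=\pi_0+\pi_2+\pi_4+\pi_6+\pi_8.
\end{equation}

\emph{The case $5\le k\le8$.} By \eqref{diag}, $z$ is the sum of the cycles
\[
z_{ab}:=(\pi_a\times\pi_b)_*z,\qquad a,b\in\{0,2,4,6,8\},
\]
each of which has class zero. If $a+b\ge2k-8$, then Lemma \ref{key} with $\Pi=\pi_a\times\pi_b$ gives $z_{ab}=0$.

Otherwise $a+b\le2k-10$. Define $\alpha$ and $\beta$ by $2\alpha=\max(4-a,0)$ and $2\beta=\max(4-b,0)$. By \eqref{proj}, the correspondence $\pi_a$ is multiplication by $l^\alpha$ followed by another correspondence, and similarly for $\pi_b$. So $z_{ab}$ is the image of $l_1^\alpha l_2^\beta z$ under a correspondence. This last cycle has codimension
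\[
k+2\alpha+2\beta\ \ge\ k+8-(a+b)\ \ge\ 18-k\ >\ 8=\dim X_K^2,
\]
so it is zero. Thus $z_{ab}=0$ in this case too.
\end{proof}

\begin{rema}
Pulling back along a projection and restricting to the diagonal, we see that $\GD^*(X_\sigma)$ also injects into cohomology. Moreover, $B$ dominates the moduli stack of polarised fourfolds of $K3^{[2]}$-type of square $22$ and divisibility $2$. By \cite[Remark 2.6]{FLV1}, the square of the universal family over this whole stack has the Franchetta property.
\end{rema}

\section{Generically defined correspondences}\label{sect:cons}

In this section $X=X_\sigma$, with $\sigma\in B$ arbitrary. By Theorem \ref{main} there is a unique $L\in\GD^2(X\times X)$ of class $\BB$. We define $l$ and the $\pi_a$ from it as above.

\subsection{Generators and dimensions}

\begin{coro}\label{ring}
The cycle class map identifies $\GD^*(X\times X)$ with the algebra of $\SO(T)$-invariants in $H^*(X\times X)$. It is generated by $h_1,h_2,l_1,l_2$ and $L$, and its graded pieces have the dimensions listed in Table \ref{t:1}.
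\end{coro}

\begin{proof}
The class of a generically defined cycle is invariant under monodromy. By Proposition \ref{level} the monodromy group contains $\Gamma$, which is Zariski dense in $\SO(T)$. By Lemma \ref{invariants} with $N=0$, the invariants are generated by the classes of the five given cycles. With Theorem \ref{main}, this proves the first two assertions.

Let $T_2$ be the traceless part of $\Sym^2T$. As representations of $\SO(T)$, we have $H^0=H^8=\Q$, $H^2=H^6=\Q\oplus T$ and $H^4=\Q^2\oplus T\oplus T_2$. So the Hilbert series of the invariants in $H^*(X)^{\otimes2}$ is
\[
(1+u+2u^2+u^3+u^4)^2+(u+u^2+u^3)^2+u^4.\qedhere
\]
\end{proof}

\begin{exem}
Fix $i\in\{3,4,5\}$, and consider the scheme over $K$ of triples $(U_1,U_2,P)$ with $[U_1],[U_2]\in X_K$ and $P\subset U_1\cap U_2$ of dimension $i$. Cap any irreducible component with a polynomial in the Chern classes of the universal subspace $P$, and push forward to $X_K^2$. By Corollary \ref{ring}, the specialisation of this cycle to $X\times X$ is a polynomial in $h_1,h_2,l_1,l_2,L$, which can be read off from its cohomology class.
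\end{exem}

\subsection{The relations of Shen and Vial}

\begin{coro}\label{SVrel}
In $\CH^4(X\times X)$ we have
\[
L^2=2\Delta-\frac2{25}(l_1+l_2)L-\frac1{23\cdot25}\,(2l_1^2-23\,l_1l_2+2l_2^2).
\]
Moreover $L_*(l^2)=0$, and for every $x\in\CH^*(X)$,
\[
L_*(l\cdot L_*x)=25\,L_*x,\qquad (L^2)_*\bigl(l\cdot(L^2)_*x\bigr)=0.
\]
\end{coro}

\begin{proof}
The first equation is \eqref{diag}. The cycles $L_*(l^2)$, $L\circ(l_2L)-25L$ and $L^2\circ(l_2L^2)$ are generically defined. The class of the second is zero by \eqref{numbers}. The classes of the other two are zero because $\BB\in H^2\otimes H^2$ and $\BB^2\in H^4\otimes H^4$. We conclude by Theorem \ref{main}.
\end{proof}

These are the relations from which Shen and Vial \cite{SV} construct the Fourier decomposition of the Chow groups of a fourfold of $K3^{[2]}$-type.

\subsection{Zero-cycles}
A correspondence in the ideal $(h_1,l_1)$ acts as zero on $\CH_0(X)$. So \eqref{diag} gives
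\[
\CH_0(X)=\bigoplus_{j=0}^2\CH_0(X)_{2j},\qquad \CH_0(X)_{2j}:=(\pi_{8-2j})_*\CH_0(X).
\]
Bloch's conjecture predicts that the action of a correspondence on the $j$-th piece is governed by its action on holomorphic $2j$-forms.

\begin{coro}\label{bloch}
Let $Z\in\GD^4(X\times X)$, and suppose that $Z^*$ acts on $H^{2j,0}(X)$ as multiplication by $a_j$, for $j=0,1,2$. Then $Z_*$ acts on $\CH_0(X)_{2j}$ as multiplication by $a_j$.
\end{coro}

\begin{proof}
By Corollary \ref{ring}, modulo $(h_1,l_1)$ the cycle $Z$ is a linear combination of $L^2$, $l_2L$, $h_2^2L$, $l_2^2$, $h_2^2l_2$ and $h_2^4$. The last three are proportional in cohomology. By \eqref{fujiki} and \eqref{numbers}, the class of $25h_2^2L-22l_2L$ is a multiple of $h_1h_2^3$. By Theorem \ref{main} these relations hold in the Chow ring. Therefore
\[
Z\equiv c_0\pi_8+c_1\pi_6+c_2\pi_4\pmod{(h_1,l_1)}
\]
for some rational numbers $c_j$. Elements of $(h_1,l_1)$ are supported over a divisor of the first factor, so they pull holomorphic forms back to zero. The transpose of $\pi_{8-2j}$ acts as the projector onto $H^{2j}$. Hence $c_j=a_j$.
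\end{proof}

\medskip
{\sc Problem.} Does $\XX^3\to B$ have the Franchetta property? Our proof stops short of this at two points. Lemma \ref{J} would involve four subspaces, which have moduli. Also, the argument of Section \ref{sect:main} would leave the Leray degrees $10$ and $12$, which are not covered by Theorem \ref{BL}.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|}
\hline
$k$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\hline\hline
$\dim\GD^k(X)$ & $1$ & $1$ & $2$ & $1$ & $1$ & & & &\\
\hline
$\dim\GD^k(X\times X)$ & $1$ & $2$ & $6$ & $8$ & $12$ & $8$ & $6$ & $2$ & $1$\\
\hline
\end{tabular}
\end{center}
\caption{Generically defined cycles on a Debarre--Voisin fourfold and on its square.}\label{t:1}
\end{table}

\end{document}
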